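\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Com}{\mathsf{Com}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}{Definition}

\begin{document}

\title{K\"unneth Monoids and $p$-adic Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce K\"unneth monoids, which are commutative monoids in the ordinary derived category of modules over an algebraic theory.
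We show that every K\"unneth monoid with suitable power operations is the chain functor of an algebra in $p$-profinite spaces, and that morphisms of monoids are exactly homotopy classes of maps.
As an application we obtain algebraic models of the $p$-adic homotopy categories of spaces and of operads in which the multiplication carries no $A_\infty$- or $E_\infty$-structure.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p$. A finite dimensional commutative $k$-algebra is the algebra of functions on a finite set if and only if its Frobenius map is bijective. One can therefore prove that a set exists, or in the same way a group, by writing down a vector space and a few linear maps and checking some identities.

For homotopy types the corresponding theorem is due to Mandell \cite{Ma}. It asks for an $E_\infty$-algebra, so that each identity is replaced by an infinite hierarchy of chosen homotopies. Without these homotopies his criterion fails. For example, $\F_2[x]/x^3$ with $|x|=16$ satisfies all identities between cup products and Steenrod operations, and by Adams' theorem on the Hopf invariant it is not the cohomology of a space.

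Campos and Willwacher \cite{CW} use a module to show that two operads are equivalent without constructing a map. Here we use a module to show that a space, or a topological operad, exists without constructing it. The point is that the hierarchy of homotopies becomes superfluous once the chains on $X$ are replaced by the module formed by the chains on all the powers $X^S$.

Let $\T$ be a small category with finite products and terminal object $*$. A \emph{$\T$-algebra} is a product preserving functor defined on $\T$. Algebras over $\T=\Fin^{op}$ are just spaces, and other choices give groups, operads, operadic bimodules and so on. Let $D(\T)$ be the ordinary derived category of functors from $\T$ to $k$-vector spaces, with the convolution tensor product $\circledast$. A commutative monoid $M$ in $D(\T)$ comes with maps
\begin{equation}\label{equ:kunneth}
k\to M(*),\qquad\qquad \mu\colon M(s)\otimes M(t)\to M(s\times t).
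\end{equation}
We write $H^*(t)$ for the cohomology of the dual complex $M(t)^\vee$.

An \emph{$H_\infty$-structure} on $M$ consists of morphisms $\xi_r\colon (M^{\circledast r})_{h\Sigma_r}\to M$ in $D(\T)$ that extend the iterated products and satisfy the usual identities \cite{BMMS}. These are equalities of morphisms in an ordinary category, and no homotopies are chosen. If the maps \eqref{equ:kunneth} are quasi-isomorphisms, then $\xi_p$ gives a $\Sigma_p$-equivariant diagonal
\begin{equation}\label{equ:diag}
\Delta\colon M(t)\to M(t^p)\simeq M(t)^{\otimes p},
\end{equation}
and hence Steenrod operations $P^j$, $j\in\mathbb Z$, on $H^*(t)$.

\begin{defi}
A \emph{K\"unneth monoid} is a commutative monoid $M$ in $D(\T)$ such that the maps \eqref{equ:kunneth} are quasi-isomorphisms, and each $H^*(t)$ is finite dimensional in every degree and zero in negative degrees.
It is \emph{unstable} if it admits an $H_\infty$-structure for which $P^0$ is bijective and $P^j=0$ for $j<0$ on every $H^*(t)$.
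\end{defi}

If $\T=\Fin^{op}$ and $M$ is concentrated in degree zero, then $M$ amounts to a finite dimensional commutative algebra, and $P^0$ is its Frobenius map. This is the situation we started with.

Call a $\T$-algebra $X$ in $p$-profinite spaces of \emph{finite type} if all the groups $H^n(X(t);\F_p)$ are finite. Its chains $C_*X$, with the cross product, form an unstable K\"unneth monoid. Our main result is that there are no others.

\begin{theorem}\label{thm:main}
Every unstable K\"unneth monoid $M$ is isomorphic, as a monoid, to $C_*X$ for a $\T$-algebra $X$ in $p$-profinite spaces of finite type. The isomorphism can be chosen to respect the Steenrod operations on all $H^*(t)$.
\end{theorem}

In particular the multiplication of $M$ always extends to an $E_\infty$-structure. The second theorem says that $X$ is unique, and that the monoid also knows all maps.

\begin{theorem}\label{thm:uniqueness}
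Let $X$ and $Y$ be $\T$-algebras in $p$-profinite spaces of finite type. Then $C_*$ is a bijection from the homotopy classes of maps $X\to Y$ to the morphisms of monoids $C_*X\to C_*Y$ in $D(\T)$.
\end{theorem}

Thus the homotopy category of such $\T$-algebras is equivalent to the category of unstable K\"unneth monoids. There is no hypothesis on fundamental groups. The cases of spaces and of operads are spelled out in sections \ref{sec:spaces} and \ref{sec:operads}.

The earlier algebraic models of $p$-adic homotopy types have a product or coproduct that is strictly commutative \cite{Go,RS} or coherently commutative \cite{Ma,DAG,BB,PRY}. In general $H_\infty$-structures do not lift to $E_\infty$-structures \cite{No,Law}, and one has to go through an obstruction theory \cite{GH}. The closest automatic lifting theorem we know concerns separable algebras \cite{Ra}.

The modules $C_*(X^\bullet)$ come from Pirashvili's higher Hochschild homology \cite{Pi}, see also \cite{TW}, and condition \eqref{equ:kunneth} is the Segal condition in the form used by Leinster \cite{Le}. Theorem \ref{thm:uniqueness} is a rather direct consequence of Mandell's theorem, and is close to the convergence theorems for mapping spaces of Bousfield and Shipley \cite{Bo,Sh}. The new point is Theorem \ref{thm:main}. Its proof follows the pattern of Brown representability. It uses Mandell's presentation of the cochains on Eilenberg--MacLane spaces, and a computation modelled on Lannes' division functors \cite{La}.

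\section{Notation and prerequisites}
All complexes are over $k$ and cohomologically graded, and all constructions are derived. We write $\cD$ for the $\infty$-category of complexes and $\cD(\T)$ for that of functors $\T\to\cD$. The latter carries the Day convolution product \cite[section 2.2.6]{HA}, and its homotopy category is $D(\T)$.

A \emph{presheaf} is a functor $\T^{op}\to\cD$. Presheaves are tensored objectwise. The representable presheaves $k_t=k[\T(-,t)]$ generate under shifts and colimits. They satisfy $k_s\otimes k_t=k_{s\times t}$, so that the objectwise product is also the Day convolution of presheaves. By an \emph{algebra presheaf} we mean a functor from $\T^{op}$ to $E_\infty$-algebras over $k$.

We put $D_rV=(V^{\otimes r})_{h\Sigma_r}$ and $\Sym V=\bigoplus_r D_rV$. An $H_\infty$-algebra is an algebra over the monad induced by $\Sym$ on the homotopy category.

A complex $V$ with a map $D_pV\to V$ has operations $P^j$ on its cohomology, and also $\beta P^j$ if $p$ is odd \cite{May}. For $p=2$ we write $P^j=Sq^j$. The operations are additive and Frobenius-semilinear. One has $P^0x=x^p$ if $|x|=0$, and $P^0x=0$ if $|x|<0$. On the tensor product of two such complexes they obey the Cartan formula, in particular
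\[
P^0(a\otimes b)=\sum_{j\in\mathbb Z}P^ja\otimes P^{-j}b .
\]
A finite dimensional $k$-vector space with a bijective Frobenius-semilinear endomorphism has a basis of fixed vectors, and the fixed vectors are the $\F_p$-span of this basis.

A space is $p$-finite if it has finitely many components and finitely many non-zero homotopy groups, all of them finite $p$-groups. A $p$-profinite space is a pro-object in $p$-finite spaces. We denote by $C^*$ its continuous cochains with coefficients in $k$, and in the finite type case by $C_*$ the dual complex. An $E_\infty$-algebra is \emph{solvable} if each cohomology group has a basis of $P^0$-fixed classes. We let $K_m=K(\F_p,m)$ for $m\ge 0$, and let $K_m$ be a point for $m<0$.

We use the following results of Mandell \cite{Ma} and Lurie \cite[sections 2 and 3]{DAG}.
\begin{enumerate}[(M1)]
\item The functor $C^*$ is an anti-equivalence between $p$-profinite spaces and solvable $E_\infty$-algebras. Solvable algebras are closed under colimits of $E_\infty$-algebras. The $P^0$-fixed classes of $C^*Z$ form $H^*(Z;\F_p)$.
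\item For a solvable algebra $E$, homotopy classes of $E_\infty$-maps $E\to k$ correspond bijectively to $k$-algebra maps $H^0E\to k$.
\item Let $x$ be the generator of $\Sym(k[-m])$, and let $\wp$ be the endomorphism $x\mapsto P^0x-x$. Then $\wp$ is flat on cohomology, and its pushout along the augmentation is $C^*K_m$, with $x$ going to the fundamental class.
\end{enumerate}
Statement (M2) follows from (M1), because $\pi_0$ commutes with cofiltered limits of $p$-finite spaces. For (M3) see \cite[Theorem 6.2 and its proof in section 12]{Ma} and \cite[section 2.2]{DAG}. It is elementary for $m\le0$, since $\wp$ is \'etale for $m=0$ and an automorphism for $m<0$.

\section{The proof of Theorems \ref{thm:main} and \ref{thm:uniqueness}}\label{sec:proof}

For $M\in\cD(\T)$ and a presheaf $A$, let $\langle M,A\rangle=M\otimes_\T A$ be the coend. This pairing preserves colimits in each variable and satisfies $\langle M,k_t\rangle=M(t)$. It is lax symmetric monoidal, by the universal property of Day convolution. Fix an unstable K\"unneth monoid $M$ together with an $H_\infty$-structure as in the definition, and put
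\[
\Phi(A)=\langle M,A\rangle,\qquad\qquad R(A)=H^*\Phi(A).
\]
If $M$ were $C_*X$, then $R(C^*Y)$ would be the cohomology of the $p$-profinite space of maps $X\to Y$. The plan is to construct a diagram $Y$ together with a point of this hypothetical mapping space.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}[(a)]
\item The monoid structure of $M$ induces natural equivalences $k\simeq\Phi(k)$ and $\Phi(A)\otimes\Phi(A')\simeq\Phi(A\otimes A')$, which are associative, symmetric and unital up to homotopy.
\item If $B$ is an algebra presheaf, then $\Phi(B)$ is naturally an $H_\infty$-algebra. In particular $R(B)$ is a graded commutative algebra with Steenrod operations.
\item For a pushout $B\otimes_AB'$ of algebra presheaves there is a convergent spectral sequence
\[
E^2_{s}=\Tor_s^{R(A)}(R(B),R(B'))\ \Longrightarrow\ R(B\otimes_AB').
\]
The part of $E^2_s$ of internal degree $q$ has total degree $q-s$. The differentials lower $s$ and raise the total degree by one.
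\end{enumerate}
\end{lemma}
\begin{proof}
The map in (a) is the composite
\[
\langle M,A\rangle\otimes\langle M,A'\rangle\to\langle M\circledast M,A\otimes A'\rangle\to\langle M,A\otimes A'\rangle .
\]
On representable presheaves it is \eqref{equ:kunneth}. Both sides preserve colimits in each variable, so it is always an equivalence. The remaining assertions of (a) follow from the axioms of a commutative monoid.

A lax symmetric monoidal functor comes with a natural transformation that is compatible with the monads $\Sym$. In our case this is $\Sym\langle M,B\rangle\to\langle\Sym M,\Sym B\rangle$. Such a functor therefore takes $H_\infty$-algebras to $H_\infty$-algebras, which gives (b).

For (c), write the pushout as the realization of $s\mapsto B\otimes A^{\otimes s}\otimes B'$. The functor $\Phi$ preserves realizations. By (a), the first page of the spectral sequence of the skeletal filtration is the bar complex of $R(B)$, $R(A)$ and $R(B')$.
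\end{proof}

Note that (c) does not require $\Phi(A)$ to be an $A_\infty$-algebra. The simplicial object is built in presheaves, before $\Phi$ is applied.

Let $t\in\T$ and $n\geq0$. The algebra presheaf $\Sym(k_t[-n])$ is free on a class $w$ of degree $n$ at the object $t$. Let $\wp$ be its endomorphism $w\mapsto P^0w-w$, and define the \emph{Eilenberg--MacLane cell} $A_{t,n}$ as the pushout of $\wp$ along the augmentation $w\mapsto 0$. It has an augmentation $A_{t,n}\to k$, and every $P^0$-fixed class $c\in H^nB(t)$ is the image of $w$ under some map $A_{t,n}\to B$. By (M3), $A_{t,n}(s)$ is a tensor product of copies of $C^*K_n$ indexed by $\T(s,t)$, so it is solvable.

Let $H^*_0(t)\subset H^*(t)$ be the $\F_p$-subspace of $P^0$-fixed classes. Choose a homogeneous basis $h^1,h^2,\dots$ of it, in order of non-decreasing degree. This is also a $k$-basis of $H^*(t)$. A class $c\in H^nB(t)$ is a map $k_t[-n]\to B$, and applying $\Phi$ gives an element
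\[
c^\flat=\sum_l h^l\otimes c_l\in H^n\Hom(M(t),\Phi(B)),\qquad c_l\in R^{\,n-|h^l|}(B).
\]
We call the $c_l$ the \emph{coordinates} of $c$.

\begin{proposition}\label{prop:cells}
There is an isomorphism of algebras with Steenrod operations
\[
R(A_{t,n})\cong H^*\Big(\prod_l K_{n-|h^l|};k\Big)
\]
that takes the coordinates of $w$ to the fundamental classes of the factors. The coordinates of negative degree are zero.
\end{proposition}

We postpone the proof to section \ref{sec:cells} and first draw the consequences. The proposition says in particular that $R(A_{t,n})$ vanishes in negative degrees, and that $R^0(A_{t,n})$ is the algebra of functions on the finite set $H_0^n(t)$.

\begin{lemma}\label{lem:solvable}
Suppose that $M=C_*X$ for a $\T$-algebra $X$ of finite type, and that the algebra presheaf $B$ is objectwise solvable. Then $\Phi(B)$ is a solvable $E_\infty$-algebra.
\end{lemma}
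\begin{proof}
In this case $M$ is a symmetric monoidal functor of $\infty$-categories, and hence so is $\Phi$. Thus $\Phi$ induces a colimit preserving functor on $E_\infty$-algebras. Its values on the cells are solvable by Proposition \ref{prop:cells}. By (M1) it remains to build $B$ from cells by colimits.

Write $B=C^*Y$. Then $\Map(A_{t,n},B)=\Map(Y(t),K_n)$, so a map $A_{t,n}\to B$ factors through the augmentation as soon as it kills $w$. Start with a coproduct of cells mapping to $B$ and hitting all $P^0$-fixed classes. Kill all $P^0$-fixed classes in the kernel by pushouts along the maps $A_{t,n}\to k$, and repeat this countably often. The colimit is objectwise solvable, and maps to $B$ bijectively on $P^0$-fixed classes. It is therefore equivalent to $B$.
\end{proof}

We also need the following observation. Let $Y$ be a $\T$-algebra of finite type and $B=C^*Y$. Then $\langle-,B\rangle$ is strong monoidal, since on corepresentable functors its structure maps are the cross products $B(s)\otimes B(t)\to B(s\times t)$. Its right adjoint takes a field extension $L$ of $k$ to the monoid $\Hom(B,L)=C_*Y\otimes L$. Passing to homotopy categories, we obtain a bijection
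\begin{equation}\label{equ:adj}
\{\text{monoid maps }M\to C_*Y\otimes L\}\cong\{\text{graded $k$-algebra maps }R(B)\to L\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Take $M=C_*X$. The right adjoint of the symmetric monoidal functor $\Phi$ sends $k$ to the algebra presheaf $C^*X$. Together with (M1) this gives
\[
\Map(X,Y)\simeq\Map_{E_\infty}(C^*Y,C^*X)\simeq\Map_{E_\infty}(\Phi(C^*Y),k).
\]
By Lemma \ref{lem:solvable} and (M2), the components of the right hand side are the algebra maps $R^0(C^*Y)\to k$. A solvable algebra has no cohomology in negative degrees, so these are the graded algebra maps $R(C^*Y)\to k$. Under \eqref{equ:adj}, the map associated to $f\colon X\to Y$ corresponds to $C_*f$.
\end{proof}

We now return to a general $M$. A \emph{marked algebra} is a pair $(B,\fp)$ such that:
\begin{itemize}
\item $B$ is an objectwise solvable algebra presheaf;
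\item $R(B)$ vanishes in negative degrees;
\item $\fp$ is a minimal prime ideal of $R^0(B)$.
\end{itemize}
A morphism $(B,\fp)\to(B',\fp')$ is a map $B\to B'$ under which $\fp'$ pulls back to $\fp$. The constant presheaf $k$ with the zero ideal is a marked algebra.

Let $L$ be the fraction field of $R^0(B)/\fp$, and let $\chi\colon R(B)\to L$ be the resulting map of graded algebras. We define $k$-linear maps
\[
\ev\colon H^*B(t)\to H^*(t)\otimes L,\qquad \ev(c)=\sum_l h^l\otimes\chi(c_l).
\]
They are compatible with morphisms of marked algebras. If $c$ is $P^0$-fixed, then it comes from $A_{t,n}$, and its coordinates of degree zero satisfy $c_l^p=c_l$ by Proposition \ref{prop:cells}. Hence $\ev$ restricts to an additive map
\begin{equation}\label{equ:ev}
\ev\colon (H^*B(t))^{P^0}\to H_0^*(t).
\end{equation}

\begin{lemma}\label{lem:attach}
Let $(B,\fp)$ be a marked algebra.
\begin{enumerate}[(a)]
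\item Given $h\in H_0^n(t)$, there is a morphism $(B,\fp)\to(B',\fp')$ such that $h$ lies in the image of the map \eqref{equ:ev} for $B'$.
\item Given $c$ of degree $n$ in the kernel of \eqref{equ:ev}, there is a morphism $(B,\fp)\to(B',\fp')$ that sends $c$ to zero.
\item The colimit of a well-ordered sequence of marked algebras is marked.
\end{enumerate}
\end{lemma}
\begin{proof}
All the algebras constructed below are objectwise solvable by (M1). Put $Q=R(A_{t,n})$.

(a) Let $B'=B\otimes A_{t,n}$. Then $R(B')=R(B)\otimes Q$ vanishes in negative degrees, and $R^0(B')$ is a product of copies of $R^0(B)$ indexed by $H_0^n(t)$. Take for $\fp'$ the preimage of $\fp$ under the projection to the factor $h$. Then $\ev(w)=h$.

(b) Choose a map $A_{t,n}\to B$ sending $w$ to $c$, and let $B'=B\otimes_{A_{t,n}}k$. Let $e\in Q^0$ be the characteristic function of $0\in H_0^n(t)$. The hypothesis $\ev(c)=0$ says that $\chi(e)=1$. Hence $e\fp$ is a minimal prime of $eR^0(B)$.

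The augmentation of $Q$ factors through $\Lambda=eQ$, and $\Lambda^0=k$. The spectral sequence of Lemma \ref{lem:Phi} therefore reads
\[
E^2_s=\Tor^\Lambda_s(eR(B),k)\ \Longrightarrow\ R(B').
\]
The group $E^2_s$ is a subquotient of $eR(B)\otimes(\Lambda^{>0})^{\otimes s}$, so it lies in internal degrees at least $s$. Thus $E^2$ vanishes in negative total degrees, and so does $R(B')$.

It follows that no non-zero differential ends in total degree zero. The degree zero part of $E^2_0$ is $eR^0(B)$, so the edge map
\[
eR^0(B)\to R^0(B')
\]
is an injective ring homomorphism. It remains injective after localizing at $e\fp$. The localized target is therefore non-zero, and has a minimal prime. This gives a minimal prime $\fp'$ of $R^0(B')$ whose preimage is contained in $\fp$, and hence equals $\fp$.

(c) The functor $R$ commutes with filtered colimits. The compatible primes define a prime of the colimit. It is minimal, because a smaller prime would already be smaller at some stage.
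\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from the marked algebra $k$. By parts (a) and (c) of Lemma \ref{lem:attach} we obtain a marked algebra $B_0$ for which all the maps \eqref{equ:ev} are surjective. By parts (b) and (c) we obtain morphisms $B_0\to B_1\to B_2\to\cdots$, each of which kills the kernels of all the maps \eqref{equ:ev}. Let $(B,\fp)$ be the colimit, with its character $\chi\colon R(B)\to L$.

For $B$ the maps \eqref{equ:ev} are bijective. Since $B(t)$ is solvable, $\ev$ is an isomorphism
\begin{equation}\label{equ:eviso}
H^*B(t)\cong H^*(t)\subset H^*(t)\otimes L .
\end{equation}
By (M1) we have $B=C^*X$ for a diagram $X$ of $p$-profinite spaces, and these have finite type by \eqref{equ:eviso}.

We check that $X$ preserves products. Classes $m\in H^*M(s)$ and $a\in H^*B(s)$ define a class $\langle m,a\rangle\in R(B)$, and $\ev(a)$ is the functional $m\mapsto\pm\chi\langle m,a\rangle$. By the definition of the product on $R(B)$,
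\[
\langle m,a\rangle\cdot\langle m',a'\rangle=\pm\langle\mu(m\otimes m'),a\times a'\rangle ,
\]
with the Koszul sign. Since $\chi$ is multiplicative, $\mu^*\ev(a\times a')=\ev(a)\otimes\ev(a')$. By \eqref{equ:kunneth} and \eqref{equ:eviso} the cross product of $B$ is thus bijective on cohomology. Also $H^*B(*)=k$. By (M1), $X$ is a $\T$-algebra.

Now \eqref{equ:adj} turns $\chi$ into a map of monoids $M\to C_*X\otimes L$. Its $L$-linear extension
\begin{equation}\label{equ:isoL}
M\otimes L\to C_*X\otimes L
\end{equation}
is transposed to \eqref{equ:eviso}, and hence an isomorphism.

Next we show that $L=k$. Pairing \eqref{equ:isoL} with $B$ gives an isomorphism of $L$-algebras
\[
R^0(B)\otimes L\cong H^0\langle C_*X,B\rangle\otimes L .
\]
By Lemma \ref{lem:solvable} the right hand side is the algebra of locally constant $L$-valued functions on a profinite set. The powers of any element of $R^0(B)$ are therefore linearly dependent over $L$, and hence over $k$. So $R^0(B)/\fp$ is algebraic over $k$, and $L=k$. Thus \eqref{equ:isoL} is the required isomorphism.

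Finally, $\ev$ commutes with the Steenrod operations on $P^0$-fixed classes by Remark \ref{rem:steenrod} below. By semilinearity it commutes with them on all classes.
\end{proof}

\begin{remark}
We do not claim that the isomorphism of Theorem \ref{thm:main} preserves the maps $\xi_r$ themselves. The construction of $X$ uses them only through Proposition \ref{prop:cells}, and we do not know whether a weaker hypothesis would give that proposition.
\end{remark}

\section{The Eilenberg--MacLane cells}\label{sec:cells}
Throughout this section we fix $t$ and $n$, and abbreviate
\[
W=k_t[-n],\qquad C=M(t),\qquad E=\Sym(C[-n]).
\]
Thus $\Phi(W)=C[-n]$, and $E$ is the free $E_\infty$-algebra on classes $x_l$ of degree $n-|h^l|$ dual to the $h^l$.

\subsection{Free algebras}
\begin{lemma}\label{lem:free}
The map of $H_\infty$-algebras $E\to\Phi(\Sym W)$ that extends $\Phi(W)\to\Phi(\Sym W)$ is an equivalence.
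\end{lemma}
\begin{proof}
A representative of $\xi_r$ is a $\Sigma_r$-equivariant map $M^{\circledast r}\to M$, with the trivial action on the target. It makes the composite
\[
\Phi(W)^{\otimes r}\to\langle M^{\circledast r},W^{\otimes r}\rangle\to\Phi(W^{\otimes r})
\]
equivariant. The underlying map is an equivalence by Lemma \ref{lem:Phi}(a). Since $\Phi$ preserves colimits, we get an equivalence $D_r\Phi(W)\to\Phi(D_rW)$ on homotopy orbits. The map in the statement is the direct sum of these.
\end{proof}

From now on we identify $\Phi(\Sym W)$ with $E$. The $x_l$ are then the coordinates of the generator $w$.

\subsection{Coordinates of a Steenrod operation}
\begin{lemma}\label{lem:cartan}
For every operation $P=P^j$ or $\beta P^j$ we have
\[
(Pw)^\flat=\sum_l P(h^l\otimes x_l).
\]
The summands are computed in $C^\vee\otimes E$, and only finitely many are non-zero on any given class of $H^*C$.
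\end{lemma}
\begin{proof}
In degree $n$ the operation $P$ is given by a universal class $u\in H^dD_p(k[-n])$. By the Yoneda lemma, $Pw$ is the composite
\[
k_t[-d]\xrightarrow{\ \id\otimes u\ }k_t\otimes D_p(k[-n])\to\big(k_t^{\otimes p}\otimes k[-n]^{\otimes p}\big)_{h\Sigma_p}=D_pW,
\]
where the second arrow is induced by the diagonal $t\to t^p$. Under the identification of Lemma \ref{lem:free}, its image under $\Phi$ is
\[
\gamma\colon C[-d]\xrightarrow{\ \id\otimes u\ }C\otimes D_p(k[-n])\xrightarrow{\ \Delta\ }D_p(C[-n]),
\]
with $\Delta$ as in \eqref{equ:diag}.

Split $C$ as the sum of its cohomology groups, and let $\pi_N$ be the projection onto the first $N$ basis vectors. The operations on $C^\vee$ are defined by the transpose of $\Delta$, and those on $E$ by the multiplication of $E$. Hence
\[
D_p(\pi_N)\circ\gamma=P\Big(\sum_{l\le N}h^l\otimes x_l\Big)=\sum_{l\le N}P(h^l\otimes x_l).
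\]
Since $D_p$ commutes with filtered colimits, each class in $H^*D_p(C[-n])$ is fixed by $D_p(\pi_N)$ for all large $N$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cells}}
The map $\Phi(\wp)$ is an endomorphism of the free $H_\infty$-algebra $E$. It is therefore determined by its values on the $x_l$, and agrees up to homotopy with the $E_\infty$-endomorphism $\theta$ that has the same values.

We compute these values by Lemma \ref{lem:cartan} and the Cartan formula. We have $P^0h^i=h^i$, and $P^jh^i=0$ for $j<0$. For $j>0$ the class $P^jh^i$ is a combination of basis vectors of larger degree. Therefore
\begin{equation}\label{equ:triangular}
\theta(x_l)=P^0x_l-x_l+y_l,
\end{equation}
where $y_l$ is a linear combination of classes $P^{-j}x_i$ with $j>0$ and $i<l$. In particular $\theta$ is the colimit of endomorphisms $\theta_l$ of the free algebras $E_l$ on $x_1,\dots,x_l$.

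We claim that $\theta$ is flat on cohomology. Write $E_l=E_{l-1}\otimes\Sym(kx_l)$. Let $\sigma$ be the automorphism of $E_l$ that fixes $E_{l-1}$ and sends $x_l$ to $x_l+y_l$. By \eqref{equ:triangular},
\[
\theta_l=(\id\otimes\wp)\circ\sigma\circ(\theta_{l-1}\otimes\id).
\]
So $\theta_l$ is flat on cohomology, by (M3) and induction. A filtered colimit of flat ring maps is flat, which proves the claim.

Let $\bar E$ be the pushout of $\theta$ along the augmentation of $E$. The spectral sequence of Lemma \ref{lem:Phi}(c) for the pushout defining $A_{t,n}$ is concentrated in $s=0$ by flatness. The same holds for the usual spectral sequence of the pushout $\bar E$. Hence $R(A_{t,n})$ and $H^*\bar E$ are the same quotient of $H^*E$. Both quotient maps respect products and operations, so $R(A_{t,n})\cong H^*\bar E$ with all of this structure.

It remains to compute $\bar E$. Define $\bar E_l$ from $\theta_l$ in the same way, and assume by induction that
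\[
\bar E_{l-1}\simeq C^*\Big(\prod_{i<l}K_{|x_i|}\Big).
\]
The algebra $\bar E_l$ is the pushout of the map $\Sym(kx_l)\to\bar E_{l-1}\otimes\Sym(kx_l)$ given by \eqref{equ:triangular}, along the augmentation. The operations $P^{-j}$ with $j>0$ vanish on the cohomology of a space, so $y_l=0$ in $H^*\bar E_{l-1}$. By (M3),
\[
\bar E_l\simeq\bar E_{l-1}\otimes C^*K_{|x_l|},
\]
with $x_l$ the fundamental class of the new factor. The sequence is constant as soon as $|h^l|>n$, and its colimit is $\bar E$.
\hfill\qed

\begin{remark}\label{rem:steenrod}
Let $(B,\fp)$ be a marked algebra and $c\in H^nB(t)$ a $P^0$-fixed class. Choose a map $A_{t,n}\to B$ that sends $w$ to $c$. The restriction of $\chi$ to $R(A_{t,n})$ is evaluation at a point of the space in Proposition \ref{prop:cells}, so it commutes with all operations. Applying it to the formula of Lemma \ref{lem:cartan} gives $\ev(Pc)=P\ev(c)$.
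\end{remark}

\section{Application: Mandell's theorem without higher homotopies}\label{sec:spaces}
Let $\T=\Fin^{op}$. Then $D(\T)$ is the derived category of right modules over the unital commutative operad $\Com$, and $\circledast$ is the usual tensor product of right modules \cite{Fr},
\[
(M\circledast N)(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes N(S'').
\]
We write $1$ for the one-element set. Call a K\"unneth monoid simply connected if $H^0(1)=k$ and $H^1(1)=0$.

\begin{corollary}\label{cor:spaces}
The functor $X\mapsto C_*(X^\bullet;k)$ is an equivalence from the homotopy category of simply connected $p$-complete spaces with mod $p$ cohomology of finite type to the category of simply connected unstable K\"unneth monoids in the derived category of right $\Com$-modules. Every such monoid is isomorphic to a strictly commutative one.
\end{corollary}
\begin{proof}
The $p$-profinite completion identifies the spaces in question with the connected $p$-profinite spaces of finite type with $H^1=0$. It preserves cochains, products and mapping spaces between them \cite{Ma}, \cite[section 3]{DAG}. The first assertion thus follows from Theorems \ref{thm:main} and \ref{thm:uniqueness}. For the second, note that the shuffle product on normalized singular chains is strictly associative and commutative.
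\end{proof}

Since Theorem \ref{thm:main} keeps track of the operations, it also gives a criterion for Steenrod's realization problem.

\begin{corollary}
Let $H$ be an unstable algebra over the Steenrod algebra, of finite type, with $H^0=\F_p$ and $H^1=0$. Then $H$ is the cohomology of a space if and only if there is an unstable K\"unneth monoid with $H^*(1)\cong H\otimes k$ as algebras with Steenrod operations.
\end{corollary}
\begin{proof}
If $H=H^*(Z;\F_p)$, take $C_*(Z^\bullet;k)$. Conversely, Theorem \ref{thm:main} and Corollary \ref{cor:spaces} give a space $X$ with $H^*(X;k)\cong H\otimes k$, compatibly with products and operations. Now take $P^0$-fixed classes on both sides.
\end{proof}

\section{Application: Topological operads}\label{sec:operads}
Let $\T$ be the opposite of the category of finitely generated free operads in sets. Its objects are the finite products of objects $o_r$, one for each arity $r$. A topological operad $\cP$ gives the functor
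\[
o_{r_1}\times\dots\times o_{r_m}\mapsto C_*\big(\cP(r_1)\times\dots\times\cP(r_m);k\big),
\]
which records compositions, permutations, projections and diagonals. Call $\cP$ \emph{admissible} if each $\cP(r)$ is a finite disjoint union of simply connected $p$-complete spaces with mod $p$ cohomology of finite type. The $p$-completed little $n$-disks operads with $n\geq3$ are examples.

\begin{corollary}
The homotopy category of admissible topological operads is equivalent to the category of unstable K\"unneth monoids in $D(\T)$ with $H^1(o_r)=0$ for all $r$.
\end{corollary}
\begin{proof}
By the rigidification theorem of Badzioch and Bergner \cite{Ba,Be}, the homotopy theory of topological operads is that of product preserving functors from $\T$ to the $\infty$-category of spaces. As in Corollary \ref{cor:spaces}, the admissible operads correspond to the $\T$-algebras in $p$-profinite spaces of finite type with vanishing $H^1$. Theorems \ref{thm:main} and \ref{thm:uniqueness} finish the proof.
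\end{proof}

In particular, two admissible operads $\cP$ and $\cQ$ are weakly equivalent as soon as their K\"unneth monoids are isomorphic. The isomorphisms then form a torsor, on either side, under the groups of homotopy classes of self-equivalences of $\cP$ and $\cQ$. If one works with operads in $p$-profinite spaces, no condition on $H^1$ is needed, and the same statements hold for the little $2$-disks operad.

\begin{thebibliography}{99}
\bibitem{BB} T. Bachmann and R. Burklund, \emph{$\mathbb E_\infty$-coalgebras and $p$-adic homotopy theory}, arXiv:2402.15850.
\bibitem{Ba} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002).
\bibitem{Be} J. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. 6 (2006).
\bibitem{Bo} A. K. Bousfield, \emph{On the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 109 (1987).
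\bibitem{BMMS} R. Bruner, J. P. May, J. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.
\bibitem{CW} R. Campos and T. Willwacher, \emph{Operadic torsors}, J. Algebra 458 (2016).
\bibitem{Fr} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.
\bibitem{Go} P. Goerss, \emph{Simplicial chains over a field and $p$-local homotopy theory}, Math. Z. 220 (1995).
\bibitem{GH} P. Goerss and M. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in: Structured ring spectra, Cambridge Univ. Press, 2004.
\bibitem{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992).
\bibitem{Law} T. Lawson, \emph{A note on $H_\infty$ structures}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{Le} T. Leinster, \emph{Homotopy algebras for operads}, arXiv:math/0002180.
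\bibitem{DAG} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{Ma} M. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001).
\bibitem{May} J. P. May, \emph{A general algebraic approach to Steenrod operations}, in: Lecture Notes in Math. 168, Springer, 1970.
\bibitem{No} J. Noel, \emph{$H_\infty\neq E_\infty$}, Contemp. Math. 617 (2014).
\bibitem{PRY} D. Petersen, V. Roca i Lucio and S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.
\bibitem{Pi} T. Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).
\bibitem{Ra} M. Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.
\bibitem{RS} B. Richter and S. Sagave, \emph{A strictly commutative model for the cochain algebra of a space}, Compos. Math. 156 (2020).
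\bibitem{Sh} B. Shipley, \emph{Convergence of the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 118 (1996).
\bibitem{TW} V. Turchin and T. Willwacher, \emph{Hochschild--Pirashvili homology on suspensions and representations of $\mathrm{Out}(F_n)$}, arXiv:1507.08483.
\end{thebibliography}

\end{document}
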